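\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SN}{\mathfrak{S}(N)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title[Giant cycles of random ramified coverings]{Giant cycles of random ramified coverings: Schramm's theorem for the $\SN$-Yang-Mills measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long cycles of the monodromy of a random ramified covering of large degree $N$ along any rectifiable loop $l$ which is not a proper power. These monodromies form the $\SN$-Yang-Mills field. Its master field only records cycles of bounded length, and leaves a fraction $\theta(l)$ of the sheets unaccounted for. We prove that these sheets lie on cycles of length of order $N$, that the lengths follow the Poisson-Dirichlet law, and that different loops give independent limits. For a simple loop this is Schramm's theorem on random transpositions. We also prove that $\theta$ is continuous at every such loop, and that giant cycles appear continuously, at a finite and positive scale, when the loop is dilated.

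These results come from a general theorem on products of random transpositions in which each transposition may be repeated at several times. Its proof rests on an entropy inequality for sparse random graphs.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional Yang-Mills theory with gauge group $\SN$ is a theory of random ramified coverings of degree $N$. This was observed by A.~D'Adda and P.~Provero \cite{DP} and proved by T.~L\'evy \cite{Le}: the holonomy $h_N(l)$ along a loop $l$ is the monodromy of a covering whose branch points form a Poisson process. F.~Gabriel \cite{Ga} showed that $\frac1N Tr(h_N(l))$ converges in the plane to a constant $\phi(l)$, the $\mathfrak{S}(\infty)$-master field. Since traces count fixed points, the numbers $\phi(l^k)$ determine the limiting fraction $m_k(l)$ of the sheets which lie on a cycle of length $k$. The missing mass
\begin{align}\label{eq:theta}
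\theta(l)=1-\sum_{k\geq1}m_k(l)=1-\lim_{k\to\infty}\phi(l^{k!})
\end{align}
is the weight of the Lebesgue measure in the limiting eigenvalue distribution of $h_N(l)$. The master field does not say how the corresponding sheets are arranged. They could form one cycle, or $\sqrt N$ cycles of length of order $\sqrt N$.

When $l$ is a simple loop of area $t$, $h_N(l)$ is a product of about $tN/2$ independent transpositions. The answer is then O.~Schramm's theorem \cite{Sc}, conjectured by D.~Aldous: for $t>1$ the longest cycles have lengths $\theta N$ times a Poisson-Dirichlet sequence. Related results for transpositions and other conjugacy classes are in \cite{Be,BK,BSe}. For the interchange process, macroscopic cycles were found on sparse random graphs in \cite{Po,K1}, and A.~Klippel \cite{K2} recently obtained the Poisson-Dirichlet law on tori of dimension at least three at large times. The known approaches to this law, in \cite{Sc} and \cite{K2}, multiply the permutation by one more transposition, which splits a cycle or merges two.

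A loop drawn on a graph gives a word in independent random walks, in which letters may be repeated. A general rectifiable loop gives a word of unbounded length. One can no longer insert a single transposition: the monodromy along a commutator, for instance, is always even. For words in random permutations the short cycles are well understood \cite{Ni,KM}, and so is equidistribution in the Hamming distance \cite{AST}, but neither sees the macroscopic cycles. These have been obtained by character estimates for special words, such as products of two conjugacy classes \cite{Gam,CP}.

In this article we extend Schramm's theorem to all rectifiable loops which are not proper powers. If $l_1,\dots,l_n$ are such loops, no two being conjugate up to inversion, and if $C^a_1,C^a_2,\dots$ are the cycles of $h_N(l_a)$ by decreasing length, we prove that
\begin{align*}
\Big(\tfrac1N|C^a_j|\Big)_{a\leq n,\ j\geq1}\longrightarrow\big(\theta(l_a)X^a_j\big)_{a\leq n,\ j\geq1}
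\end{align*}
in law, where $X^1,\dots,X^n$ are independent Poisson-Dirichlet sequences of parameter $1$. Thus all of the mass (\ref{eq:theta}) is carried by giant cycles. We also identify the sizes of the intersections of giant cycles of different loops. Finally, we extend to all these loops the existence of a continuous phase transition, which is proved in \cite{Ga} for simple loops. We do not treat proper powers, and we do not claim that $\theta$ is monotone under dilations.

The proof has three steps. First, we show that in the local limit of the covering the infinite lifts of the loops go to distinct ends, and are indistinguishable in the sense of Lyons and Schramm \cite{LS}. Indistinguishability also plays a role in \cite{K2}; here it comes from a grafting construction. Second, we show that lifts which pass through the same sheet sit at independent uniform positions on the long cycles. For this we use a conditional form of the star-edge entropy inequality of Backhausz and Szegedy \cite{BS,BBS}, proved by counting as in \cite{BC}, and we find that it must be an equality. The device of revealing variables in a random order is taken from the literature on such inequalities \cite{CHV}. Third, adding a branch point multiplies the permutation induced on these lifts by a non-trivial element without changing its law. A short argument on normal subgroups then forces this law to be uniform. Neither Schramm's theorem nor the uniqueness theorem for the split-merge chain \cite{DMZZ} is used.

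\subsection{Layout}
Section \ref{sec:rep} deals with random transpositions with repetitions. The general theorem is stated in Section \ref{sec:general}, prepared in Section \ref{sec:prelim} and proved in Section \ref{sec:proof}. In Section \ref{sec:YM} we apply it to the $\SN$-Yang-Mills measure and obtain our main result, Theorem \ref{th:YM}. The phase transition is studied in Section \ref{sec:phase}, and Section \ref{sec:example} computes $\theta$ on an example.

\section{Long cycles of random transpositions with repetitions}\label{sec:rep}

\subsection{Definitions and reminders}
Fix $n\geq1$ and let $\bS$ be the disjoint union of $n$ copies $\bS_1,\dots,\bS_n$ of $\mathbb R/\mathbb Z$. The origin of $\bS_a$ is denoted by $0_a$. A {\em schedule} is a non-empty finite subset of $\bS$. Schedules converge to $T$ if they eventually have the cardinality of $T$ and their points converge to those of $T$. A finite measure $\nu$ on schedules, of total mass $|\nu|$, is {\em admissible} if
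\begin{align*}
\int|T|\,d\nu(T)<\infty\qquad\text{and}\qquad\nu(\{T:t\in T\})=0\ \text{ for all }t\in\bS .
\end{align*}

A {\em marked graph} is a locally finite multigraph in which each edge $e$ carries a schedule $T_e$, adjacent edges having disjoint schedules. A particle at $(v,t)$ stays at the vertex $v$ while $t$ turns at unit speed around its circle, and it jumps across an incident edge $e$ when $t$ hits $T_e$. This is the cyclic time random walk of Angel \cite{An}. The orbits of this reversible motion are called {\em lines}. A line has {\em type} $a$ if its time runs in $\bS_a$. It is either closed, with an integer length, or infinite. Running for one unit of time from $0_a$ defines a permutation $\sigma_a$ of the vertices, whose finite cycles correspond to the closed lines of type $a$, with the same lengths.

A {\em strand} is an edge $e$ together with a time of $T_e$ and a direction of crossing. Each strand belongs to one line. We set $D_v=\sum_{e\ni v}|T_e|$, so that at most $D_v$ infinite lines visit $v$, each finitely many times. An infinite line has a forward and a backward {\em half-line}, considered up to a bounded piece. In a tree each half-line converges to an end. If the two ends of a line are distinct, the geodesic between them is its {\em axis}.

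Let $\nu_N$ and $\nu\neq0$ be admissible measures such that
\begin{align}\label{eq:conv}
\nu_N\to\nu\ \text{ weakly},\qquad\int|T|\,d\nu_N\to\int|T|\,d\nu .
\end{align}
The marked graph $G_N$ has vertex set $\{1,\dots,N\}$ and a Poisson number of edges, of mean $N|\nu_N|/2$. Each edge has two independent uniform endpoints and an independent schedule of law $\nu_N/|\nu_N|$. Self-loops are allowed and have no effect on the particles. Thus $\sigma_a$ is a product of random transpositions, each applied at all the times of its schedule.

Let $\cT$ be the Galton-Watson tree with root $o$, Poisson offspring of mean $|\nu|$, and independent schedules of law $\nu/|\nu|$. Almost surely its schedules are pairwise disjoint and lie in the support of $\nu$. Every short enough arc $I\subset\bS$ satisfies $\nu(T\cap I\neq\emptyset)<1$. The edges which are active during $I$ then form finite clusters, so a particle makes finitely many jumps in a finite time. For $J\subset\{1,\dots,n\}$ we set
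\begin{align*}
\theta_J=\Pb\big(\text{the lines of $\cT$ through $(o,0_a)$, $a\in J$, are all infinite}\big),\qquad\theta_a=\theta_{\{a\}} .
\end{align*}

We use the following standard facts (see \cite{AL}). The law of $G_N$ seen from a uniform vertex converges locally, in probability, to that of $(\cT,o)$, and the average of $D_v$ converges to $\E D_o$. Any local limit of finite decorated graphs satisfies the mass transport principle: if vertices send mass to each other by an isomorphism-invariant rule, the root sends and receives the same expected mass. In particular, a property which holds almost surely at the root holds almost surely at all vertices. In the case $\theta_a=0$ there is therefore no infinite line of type $a$.

Finally, $PD(1)$ is the Poisson-Dirichlet law of parameter $1$ on decreasing sequences of sum $1$. A sample of $m$ independent points from a $PD(1)$ partition is partitioned like the cycles of a uniform element of $\mathfrak{S}(m)$.

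\subsection{General theorem of convergence}\label{sec:general}
Let $S$ be a finite family of pairwise disjoint schedules. Let $W_S$ be the free product of the groups $\langle s\mid s^2=1\rangle$, $s\in S$. Let $w_a\in W_S$ be the product, in chronological order, of the elements of $S$ met during the time interval $(0,1]$ on $\bS_a$.

\begin{definition}
The family $S$ is {\em separating} if each $w_a$ has infinite order, and if $gw_a^jg^{-1}=w_b^k$ with $jk\neq0$ implies $a=b$ and $g\in\langle w_a\rangle$. The measure $\nu$ is separating if its support contains a separating family.
\end{definition}

\begin{theorem}\label{th:general}
Suppose that $(\ref{eq:conv})$ holds and that $\nu$ is separating. Let $C^a_1,C^a_2,\dots$ be the cycles of $\sigma_a$ in $G_N$, by decreasing length. Let $X^1,\dots,X^n$ be independent with law $PD(1)$. Then, jointly in law for all non-empty $J\subset\{1,\dots,n\}$ and all indices $(j_a)_{a\in J}$,
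\begin{align*}
\frac1N\Big|\bigcap_{a\in J}C^a_{j_a}\Big|\longrightarrow\theta_J\prod_{a\in J}X^a_{j_a}.
\end{align*}
\end{theorem}

\begin{remark}
For $n=1$, three distinct singletons form a separating family (see the end of the proof of Lemma \ref{lem:schedules}). Uniform singleton schedules give Schramm's theorem. Poisson schedules give the interchange process on the sparse Erd\H{o}s-R\'enyi multigraph, at any fixed time. Its cycles are thus macroscopic exactly when the process on the Galton-Watson tree has infinite cycles, and they then follow the law $PD(1)$.
\end{remark}

\subsection{Preliminary results}\label{sec:prelim}
We fix a separating family $S_0$ in the support of $\nu$. Almost surely its elements are disjoint from the schedules of $\cT$.

\subsubsection{Lines in Cayley trees}
Let $\mathcal C_S$ be the Cayley tree of $W_S$, in which the edge $\{g,gs\}$ has schedule $s$. The line through $(g,0_a)$ visits the vertices $gw_a^k$ at integer times. The group $W_S$ acts on $\mathcal C_S$ on the left, transitively on the lines of each type.

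\begin{lemma}\label{lem:cayley}
Let $S\supset S_0$ be a finite family of pairwise disjoint schedules. All lines of $\mathcal C_S$ are infinite, and distinct half-lines have distinct ends. There is a constant $\Delta$, depending only on $S_0$, such that no particle occupies the same vertex of $\mathcal C_S$ at two times which differ by more than $\Delta$.
\end{lemma}

\begin{proof}
Let $p:W_S\to W_{S_0}$ kill the new generators. It sends the words $w_a$ of $S$ to those of $S_0$, so the former have infinite order. If $gw_a^jg^{-1}=w_b^k$ with $jk\neq0$, applying $p$ gives $a=b$, $j=k$ and $p(g)=p(w_a)^r$ for some $r$. Then $gw_a^{-r}$ lies in the kernel of $p$ and in the centralizer of $w_a^j$. In a free product of finite groups, the centralizer of an element of infinite order is infinite cyclic. This one contains $w_a$, so $p$ is injective on it, and $g=w_a^r$. Hence $S$ is separating.

The half-lines through $(g,0_a)$ converge to the attracting ends of $gw_a^{\pm1}g^{-1}$. Two elements of infinite order of $W_S$ with the same attracting end have a common positive power. Since $S$ is separating, two half-lines with the same end are therefore equal.

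A return to a vertex after a time larger than $k+2$ gives a relation $uw_a^{k'}u'=1$, where $k'\geq k$ and $u,u'$ are subwords of $w_a$. Its image in $W_{S_0}$ bounds $k'$, because there are finitely many possibilities for $p(u)$ and $p(u')$.
\end{proof}

\subsubsection{Lines in the Galton-Watson tree}
The {\em branch} beyond an oriented edge of a tree consists of this edge, its {\em stem}, and of the subtree into which it points. Let $B$ be a branch of $\cT$ whose stem has schedule $s\in S$. We denote by $B_S$ the tree obtained from $\mathcal C_S$ by replacing the branch beyond $(1,s)$ by $B$. A half-line $\eta$ whose end is in $B$ is also a half-line of $B_S$. We say that it {\em escapes} in $B_S$ if the other half of its line in $B_S$ eventually avoids $B$. This other half is then a half-line of $\mathcal C_S$.

\begin{lemma}\label{lem:escape}
Almost surely, the following holds for every half-line $\eta$ of $\cT$. Let $B$ be the branch beyond an edge which is far enough on the ray from $o$ to the end of $\eta$. There is a finite set $S_1$ of schedules of $\cT$ such that $\eta$ escapes in $B_S$ for every finite family $S\supset S_0\cup S_1$ of pairwise disjoint schedules.
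\end{lemma}

\begin{proof}
Reversing time if needed, suppose that $\eta$ is a backward half-line. Let $x(t)$, $t\in\mathbb R$, be the vertex occupied by its line. Take the stem so far that $x(t)\notin B$ for $0\leq t\leq\Delta+1$. Choose $t_0<0$ such that $x(t)\in B$ for $t\leq t_0$. Let $S_1$ consist of the schedules of all edges incident to a vertex visited during $[t_0,\Delta+1]$.

The group $W_S$ acts on the right on the vertices of $\cT$: the generator $s$ moves $v$ across the incident edge with schedule $s$ if there is one, and fixes $v$ otherwise. Let $u$ be the endpoint of the stem outside $B$. Define a map $\pi$ from $B_S$ to $\cT$ by $\pi(v)=v$ on $B$ and $\pi(g)=u\cdot g$ on the Cayley part. Let $y$ be the trajectory in $B_S$ which agrees with $x$ up to time $t_0$. All edges available to $x$ during $[t_0,\Delta+1]$ have their schedules in $S$. By induction on the jumps, $\pi(y(t))=x(t)$ on this interval.

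Hence $y$ is in the Cayley part during $[0,\Delta+1]$. It entered this part at the vertex $1$, and has since moved as a particle of $\mathcal C_S$. By Lemma \ref{lem:cayley} it never returns to $1$, so it never returns to $B$.
\end{proof}

The next lemma joins half-lines taken from independent trees.

\begin{lemma}\label{lem:graft}
Let $\mathcal A$ be a measurable set of unrooted marked trees with $\Pb(\cT\in\mathcal A)=1$, and let $\cT_0,\cT_1,\cT_2$ be independent copies of $\cT$. Almost surely the following holds for $r=1$ and $r=2$. Let $\eta_1,\dots,\eta_r$ be distinct half-lines of $\cT_0$ with a common end. Let $\eta_i'$ be a half-line of $\cT_i$ with the same type as $\eta_i$ and the opposite direction. Then some tree in $\mathcal A$ contains disjoint branches $B_0,\dots,B_r$ of $\cT_0,\dots,\cT_r$, which carry these half-lines, in such a way that $\eta_i$ and $\eta_i'$ are the two halves of one line for each $i$.
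\end{lemma}

\begin{proof}
By Lemma \ref{lem:escape} we can choose branches $B_i$, pointing away from the roots, and one family $S$ in the support of $\nu$, such that all the given half-lines escape in the trees $(B_i)_S$.

The tree $(B_0)_S$ is $\mathcal C_S$ with a branch $R_0$ replaced by $B_0$. In it, the line of $\eta_i$ visits a finite set $K_0$ of Cayley vertices and then follows forever a line $\gamma_i$ of $\mathcal C_S$, towards an end $\xi_i$ which is not in $R_0$. If $r=2$, then $\xi_1\neq\xi_2$ by Lemma \ref{lem:cayley}.

By transitivity, we can realize $(B_i)_S$ by replacing a branch $R_i$ of $\mathcal C_S$, in such a way that the line of $\eta'_i$ visits a finite set $K_i$ and then follows $\gamma_i$ towards the end opposite to $\xi_i$. This opposite end is not in $R_i$. Translating along $\gamma_i$ by a high power of a generator of its stabilizer, we can move $R_i\cup K_i$ into an arbitrarily small neighbourhood of $\xi_i$. We can thus arrange three things: the sets $R_i\cup K_i$, $0\leq i\leq r$, are disjoint; the two portions of $\gamma_i$ used above overlap; and their overlap avoids the branch $R_j$ attached to the other line, if $r=2$. Now replace all the $R_i$ by the $B_i$ at once. In the resulting tree a single line runs through $\eta_i$, $K_0$, a segment of $\gamma_i$, $K_i$ and $\eta_i'$.

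Keep only the finite subtree $\Gamma$ of $\mathcal C_S$ visited by these $r$ lines, together with the branches $B_i$. A small perturbation of the schedules of $\Gamma$ preserves the cyclic order of the times at each vertex, so the same half-lines remain joined. Since the schedules of $\Gamma$ lie in the support of $\nu$, these perturbations have positive product measure.

On the other hand, fix the shape of $\Gamma$, the points of attachment, and the positions of the stems in the trees $\cT_i$. If $\Gamma$ is given independent schedules of law $\nu/|\nu|$, the glued tree, rooted in $\Gamma$, has a law which is absolutely continuous with respect to that of $\cT$. By Fubini's theorem, almost surely almost every marking of $\Gamma$ gives a tree in $\mathcal A$. There are only countably many choices of shapes and positions, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lines}
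Almost surely:
\begin{enumerate}
\item distinct half-lines of $\cT$ have distinct ends;
\item for every infinite line there is $M$ such that $D_v\leq M$ for infinitely many vertices $v$ of its axis, in each direction.
\end{enumerate}
Moreover, any bounded measurable isomorphism-invariant function $f(\cT,\gamma)$ of the tree and of an infinite line is almost surely equal to a constant which depends only on the type of $\gamma$.
\end{proposition}

\begin{proof}
Consider first the lines $\gamma$ with two distinct ends. A subset of the axis which is defined by an invariant rule is either empty or unbounded in both directions. Otherwise every vertex of the axis could send a unit mass to an extreme point of the subset. This point would receive an infinite mass, while the root sends at most $D_o$. Applied to $\{v:D_v\leq M\}$, this proves (2) for such lines.

It follows that at most $M$ lines converge to a given end of $\gamma$, since each of them visits all far vertices of the axis. Now consider the lines with two distinct ends which share exactly one end with $\gamma$. The vertices where their axes leave the axis of $\gamma$ form a finite invariant set, which must be empty. So $\cT$ almost surely belongs to the set $\mathcal A$ of trees in which no two lines, each with distinct ends, share exactly one end.

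Suppose that with positive probability two distinct half-lines have a common end. Infinite lines of their types then occur with positive probability, and Lemma \ref{lem:graft} with $r=2$ gives a tree in $\mathcal A$ with two lines sharing exactly one end. This contradiction proves (1), and hence (2) for all infinite lines.

For the last assertion, define a finite measure by
\begin{align*}
Q(F)=\E\sum_{\gamma:\ o\in\mathrm{axis}(\gamma)}F(\cT,\gamma,o).
\end{align*}
By mass transport, $Q$ is preserved when the root is moved one step along the axis. Choose $f_j$ with $\|f-f_j\|_{L^1(Q)}\leq2^{-j}$, depending only on a bounded ball around the root and on the strands of $\gamma$ at the root. For a half-line $\eta$ of a line with distinct ends, let $F(\eta)$ be the $\limsup$ in $j$ of the $\limsup$ of the Ces\`aro averages of $f_j$ along the axis, towards the end of $\eta$. This number depends only on $\eta$ and on any branch which contains its end. By Birkhoff's theorem, almost surely $F(\eta)=f(\cT,\gamma)$ for both halves $\eta$ of every infinite line $\gamma$.

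Apply Lemma \ref{lem:graft} with $r=1$ to the set of trees with this property. It shows that almost surely $f(\cT_0,\gamma_0)=f(\cT_1,\gamma_1)$ for all infinite lines $\gamma_0$ of $\cT_0$ and $\gamma_1$ of $\cT_1$ of the same type. As $\cT_0$ and $\cT_1$ are independent, this common value is constant.
\end{proof}

\subsubsection{An entropy inequality}
A {\em colouring} $c$ of a marked graph gives to each strand a colour in $\{0,\dots,q\}$. We write $c_e$ for the colours of the strands of an edge $e$, and $c_v$ for those of all the edges at a vertex $v$. They are listed by time and direction.

Let $(\cT,o,c)$ be a local limit of coloured finite graphs. By mass transport, the conditional law of $c$ given $\cT$ does not depend on the position of the root. We denote by $H$ the Shannon entropy under this conditional law, so that $H(c_o)$ is a function of $(\cT,o)$.

\begin{definition}
A deterministic sequence of finite marked graphs is {\em typical} if it converges locally to $\cT$, if the average of $D_v$ tends to $\E D_o$, and if for every $q$ and every sequence of colourings, each subsequential local limit $(\cT,o,c)$ satisfies
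\begin{align}\label{eq:entropy}
\E H(c_o)\geq\frac12\,\E\sum_{e\ni o}H(c_e).
\end{align}
\end{definition}

\begin{lemma}\label{lem:entropy}
Every subsequence has a further subsequence along which $(G_N)$ is almost surely typical.
\end{lemma}

\begin{proof}
Take a subsequence along which the first two conditions hold almost surely. Fix $R\geq1$. Let $[T]$ record the number of points of $T$ in each dyadic arc of length $2^{-R}$. This function is $\nu$-almost everywhere continuous. For a half-edge $d$ with partner $\bar d$, define $\beta_0(d)=[T_d]$ and
\begin{align*}
\beta_{k+1}(d)=\big([T_d],\ \text{the multiset of the }\beta_k(\bar d')\text{, for the other half-edges $d'$ at the vertex of }d\big).
\end{align*}
The {\em class} of $d$ is the pair $(\beta_R(d),\beta_R(\bar d))$. The class of a vertex is the multiset of the classes of its half-edges.

Given the half-edges at each vertex and their values $[T_d]$, the graph is obtained from a uniform matching of the half-edges having each value. Suppose that we rematch the half-edges, pairing class $(\alpha,\beta)$ with class $(\beta,\alpha)$. By induction on $k\leq R$, no $\beta_k(d)$ changes, so no class changes. Hence, given all classes, the matching is uniform among those which pair $(\alpha,\beta)$ with $(\beta,\alpha)$.

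Call a vertex {\em resolved} if each dyadic arc contains at most one of the times of its half-edges. The order of these times is then determined by its class. Fix a finite set $\mathcal K$ of resolved vertex classes, and a finite set $\mathcal K'$ of half-edge classes which is stable under reversal. Consider an assignment $c$ of a colour vector to each half-edge, with one colour for each time and direction. It is a colouring if partners agree. Let $N_\kappa$ be the number of vertices, or half-edges, of class $\kappa$, and let $H_\kappa$ be the entropy of the empirical law of their colour vectors. Set
\begin{align*}
V_N(c)=\sum_{\kappa\in\mathcal K}\frac{N_\kappa}{N}H_\kappa+\frac{2\log(q+1)}{N}\sum_{v\text{ of class not in }\mathcal K}D_v,\qquad E_N(c)=\frac12\sum_{\kappa\in\mathcal K'}\frac{N_\kappa}{N}H_\kappa .
\end{align*}

We may suppose that there are at most $N^2$ edges. The empirical laws for the classes in $\mathcal K$ and $\mathcal K'$ then take polynomially many values. Once they are given, there are at most $e^{NV_N}$ assignments. Each is a colouring with conditional probability at most $e^{-NE_N+O(\log N)}$. Indeed, a pair of distinct reverse classes contributes the inverse of a multinomial coefficient, and a class equal to its reverse contributes the square root of such an inverse, up to a polynomial factor. So the probability that some colouring satisfies $V_N\leq E_N-\varepsilon$ is at most $e^{-\varepsilon N+O(\log N)}$. By the Borel-Cantelli lemma, almost surely
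\begin{align*}
\liminf_{N}\ \min_c\,\big(V_N(c)-E_N(c)\big)\geq0\qquad\text{for all }q,\ R,\ \mathcal K,\ \mathcal K'.
\end{align*}

Pass to a local limit $(\cT,o,c)$, and let $\mathcal K$ and $\mathcal K'$ exhaust the possible classes. Conditioning on all of $\cT$ decreases the mean entropy, so
\begin{align*}
\E\big[H_R(c_o);\ o\text{ resolved}\big]+2\log(q+1)\,\E\big[D_o;\ o\text{ not resolved}\big]\geq\frac12\,\E\sum_{e\ni o}H(c_e),
\end{align*}
where $H_R$ is the entropy under the conditional law given the class of $o$. As $R\to\infty$ the root is eventually resolved, and the $\sigma$-fields generated by its class increase to that of $(\cT,o)$. By martingale convergence $H_R(c_o)\to H(c_o)$ almost surely. These variables are bounded by $2D_o\log(q+1)$, and (\ref{eq:entropy}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}\label{sec:proof}
Choose $K_N\to\infty$, with $K_N=o(N)$, so slowly that the fraction of vertices on cycles of $\sigma_a$ longer than $K_N$ converges in probability to $\theta_a$ for every $a$. Lines longer than $K_N$ are called {\em long}. Let $A=\{a:\theta_a>0\}$. For $a\notin A$ all cycles have length $o(N)$, and there is nothing to prove.

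It is enough to prove the theorem along a subsequence of any given subsequence. So we may suppose that the above fractions converge almost surely, and that $(G_N)$ is almost surely typical.

\subsubsection{Positions of neighbouring lines}
In this part we fix such a realization of $(G_N)$. For each $a\in A$, cut every long line of type $a$ at one point, put these lines end to end, and rescale their total length to $1$. Every point of these lines receives a {\em position} $x\in[0,1)$ and, given $q$, the colour $1+\lfloor qx\rfloor$. All other points receive the colour $0$. A strand has the colour of the point where it arrives.

The colour changes at most $2qn$ times in total along the lines. Hence, in any subsequential local limit $(\cT,o,c)$, each line $\gamma$ has a single colour $c_\gamma$. Finite lines have colour $0$. Infinite lines have a non-zero colour, since the long lines of type $a$ occupy a fraction tending to $\theta_a$. Finally, if $t$ is uniform in $\bS_a$ and the line through $(o,t)$ is conditioned to be infinite, its colour is uniform on $\{1,\dots,q\}$.

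\begin{proposition}\label{prop:indep}
In every such limit, conditionally on $\cT$, the colours of the infinite lines which visit $o$ are independent and uniform on $\{1,\dots,q\}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:lines}, $\Pb(c_\gamma=i\mid\cT)$ depends only on $i$ and on the type of $\gamma$. It is therefore equal to $1/q$, and $H(c_\gamma)=\log q$.

For a vertex or an edge $x$, let $L(x)$ be the set of infinite lines which visit or cross $x$. Give independent uniform labels $U_\gamma\in[0,1]$ to the infinite lines. With the labels fixed, define for $\gamma\in L(x)$
\begin{align*}
H_\gamma(x)=H\big(c_\gamma\ \big|\ c_{\gamma'}:\ \gamma'\in L(x),\ U_{\gamma'}<U_\gamma\big).
\end{align*}
By the chain rule, $H(c_x)=\sum_{\gamma\in L(x)}H_\gamma(x)$. If $v$ is an endpoint of $e$, then $L(e)\subset L(v)$, and so
\begin{align}\label{eq:mono}
H_\gamma(v)\leq H_\gamma(e)\qquad\text{for }\gamma\in L(e).
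\end{align}

For $\gamma\in L(v)$, let $e_\gamma(v)$ be the first edge of the ray from $v$ to the forward end of $\gamma$. This is a bijection from the vertices visited by $\gamma$ to the edges crossed by $\gamma$. Let each $v$ send the mass $\frac12H_\gamma(e_\gamma(v))$, averaged over the labels, to each endpoint of $e_\gamma(v)$. We obtain
\begin{align*}
\frac12\,\E\sum_{e\ni o}H(c_e)=\E\sum_{\gamma\in L(o)}H_\gamma(e_\gamma(o))\geq\E\sum_{\gamma\in L(o)}H_\gamma(o)=\E H(c_o).
\end{align*}
All terms are finite, and (\ref{eq:entropy}) is the reverse inequality. So almost surely $H_\gamma(v)=H_\gamma(e_\gamma(v))$ for all $v$ and all $\gamma\in L(v)$. By (\ref{eq:mono}), $H_\gamma$ is non-increasing along the vertices of the ray from $o$ to the forward end of $\gamma$.

By Proposition \ref{prop:lines}, every other line meets this ray in a finite set, and $|L(v)|$ is bounded on infinitely many of its vertices. We can therefore find infinitely many vertices $v$ on the ray for which the sets $L(v)\setminus\{\gamma\}$ are disjoint and of bounded size. Almost surely $\gamma$ has the smallest label at one of them, and there $H_\gamma(v)=\log q$. Hence $H_\gamma(o)=\log q$. Summing over $\gamma$ gives $H(c_o)=|L(o)|\log q$, which is the claim.
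\end{proof}

Distinct points $p_i$ on the lines of $G_N$ define a {\em first return permutation} $\rho$: we set $\rho(i)=j$ if $p_j$ is the next point of the family met by the particle started at $p_i$. If there are $m_a$ points of type $a$, then $\rho$ belongs to $\mathfrak{S}_m=\prod_{a\in A}\mathfrak{S}(m_a)$. Let $P^{G_N}_m$ be its law, given $G_N$, when the points of each type are independent and uniform on the long lines.

\begin{lemma}\label{lem:sample}
Suppose that the colour vector of a random family of points, with $m_a$ points of type $a$, is within total variation distance $\varepsilon$ of the uniform law on vectors of non-zero colours. Then the law of $\rho$ is within distance $2\varepsilon+C_mq^{-1/2}$ of $P^{G_N}_m$, where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Each colour is a cell of length $1/q$ in $[0,1)$, and each long line is an interval. Put $\delta=q^{-1/2}$. Call a colour vector good if, for each type, its cells are at mutual distance at least $\delta$, and none of them touches an endpoint of an interval of length at least $\delta$. There are at most $2/\delta$ such endpoints, so a uniform vector is good with probability $1-O(\delta)$. For a good vector, each point either lies in an interval of length at least $\delta$ which is determined by its cell, or is alone in its interval. Thus $\rho$ is determined by the colours. The lemma follows by comparison with independent uniform points.
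\end{proof}

\subsubsection{Adding an edge}
We now average over $G_N$. Taking a further subsequence, suppose that $\E P^{G_N}_m$ converges to a law $P_m$ for every $m$. This law is invariant by conjugation in $\mathfrak{S}_m$, and the family $(P_m)$ is consistent under the deletion of a point from its cycle.

\begin{proposition}\label{prop:uniform}
$P_m$ is the uniform law on $\mathfrak{S}_m$.
\end{proposition}

\begin{proof}
Let $G_N'$ be $G_N$ with one more edge $e$, which has independent uniform endpoints $u,u'$ and an independent schedule $T$ of law $\nu_N/|\nu_N|$. A Poisson variable of diverging mean is at total variation distance $o(1)$ from its translate by $1$. Hence $(G_N',e)$ is at distance $o(1)$ from $G_N$ with a uniformly chosen edge distinguished. Its local limit consists of two independent copies of $\cT$, whose roots are joined by an edge.

The set $Z=\{u,u'\}\times T$ cuts the lines which meet it into arcs. These arcs are the same in $G_N$ and in $G'_N$; only the way they are joined at $Z$ differs. Fix $K$ and call an arc {\em big} if its length exceeds $K$. Let $p_1,p_2,\dots$ be the terminal points of the big arcs, taken just before they reach $Z$, and listed by time and endpoint. From $p_i$, a particle in $G_N$ runs through some small arcs and then enters a big arc $\alpha(i)$. Define $\alpha'(i)$ likewise in $G_N'$. Both maps are bijections onto the set of big arcs, and $\tau=\alpha^{-1}\alpha'$ preserves types. We call {\em pattern} the datum of $\tau$ and of the number of points $p_i$ of each type.

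As $N\to\infty$ and then $K\to\infty$, the pattern converges in law to that of the limiting tree. There the $p_i$ are the terminal points of the arcs which come from infinity. They lie on distinct infinite lines, whether or not $e$ is present.

Fix a pattern $\mathsf p$ of limiting probability $w>0$, and take $m$ large enough. On the event that the pattern is $\mathsf p$, complete the $p_i$ by independent uniform points on the long lines of $G_N$, so as to have $m_a$ points of type $a$. Extend $\tau$ by the identity. With probability $1-o(1)$ the new points avoid the small arcs, and then the first return permutations in $G_N$ and $G'_N$ satisfy
\begin{align}\label{eq:switch}
\rho'=\rho\,\tau .
\end{align}
The unions of the long lines in the two graphs differ by a set of length at most $4|T|K_N$. So the new points may equally be regarded as uniform on the long lines of $G_N'$.

In $G_N$, the points $p_i$ lie on distinct lines through two independent uniform vertices. In $G'_N$, they lie on distinct lines through an edge which may be regarded as uniform. In both cases Proposition \ref{prop:indep} shows that, for every $q$, their colours are asymptotically uniform and independent, given the graph and the pattern. By Lemma \ref{lem:sample} and bounded convergence, for every $\pi\in\mathfrak{S}_m$,
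\begin{align*}
\Pb(\text{pattern }\mathsf p,\ \rho=\pi)\to wP_m(\pi),\qquad\Pb(\text{pattern }\mathsf p,\ \rho'=\pi)\to wP_m(\pi),
\end{align*}
as $N\to\infty$ and then $K\to\infty$. With (\ref{eq:switch}), this gives $P_m(\pi\tau)=P_m(\pi)$ for all $\pi$.

Let $a\in A$. With positive probability, the distinguished edge of the limiting tree lies on the axis of a line of type $a$. Such a line comes from infinity on one side of $e$ and leaves on the other side, which is impossible once $e$ is removed. So some pattern of positive probability has a non-trivial component $\tau_a$.

The set of $\tau$ such that $P_m(\,\cdot\,\tau)=P_m$ is a subgroup of $\mathfrak{S}_m$. It is normal, because $P_m$ is invariant by conjugation. Taking commutators with the factor $\mathfrak{S}(m_a)$, we see that it meets this factor non-trivially. It therefore contains the alternating subgroup of each factor, as soon as all the $m_a$ are large. So $P_m$ only depends on the signs:
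\begin{align*}
P_m(\pi)=\frac1{|\mathfrak{S}_m|}\sum_{J\subset A}b_J(m)\prod_{a\in J}\mathrm{sgn}(\pi_a),\qquad|b_J(m)|\leq1,\quad b_\emptyset(m)=1.
\end{align*}

There are $m_a+1$ ways of inserting a new point of type $a$. One of them keeps the sign of $\pi_a$ and the other $m_a$ change it. If $m'$ is $m$ with $m_a$ increased by $1$, consistency gives
\begin{align*}
b_J(m)=-\frac{m_a-1}{m_a+1}\,b_J(m')\qquad\text{for }a\in J.
\end{align*}
Since $\prod_{k\geq m_a}\frac{k-1}{k+1}=0$, we get $b_J(m)=0$ for $J\neq\emptyset$. Thus $P_m$ is uniform for large $m$, and by consistency for all $m$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:general}]
For $a\in A$, let $x^a_1\geq x^a_2\geq\dots$ be the lengths of the long lines of type $a$, divided by their sum. The joint moments of the power sums $\sum_j(x_j^a)^k$, $k\geq2$, are the probabilities that prescribed groups of independent uniform points each lie on a single line. By Proposition \ref{prop:uniform} they converge to the corresponding moments of independent $PD(1)$ sequences. These power sums are continuous and separate points on the compact space of decreasing non-negative sequences of sum at most $1$. Hence $(x^a)_{a\in A}$ converges in law to $(X^a)_{a\in A}$. This proves the theorem when $|J|=1$.

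Now let $J\subset A$ and let $v$ be a uniform vertex. The points $(v,0_a)$, $a\in J$, all lie on long lines with probability tending to $\theta_J$. By Proposition \ref{prop:indep}, given $G_N$ and this event, their positions are asymptotically uniform on $[0,1)^J$. Each long cycle corresponds to an interval of positions, and the other cycles have length $o(N)$. Therefore, almost surely,
\begin{align*}
\frac1N\Big|\bigcap_{a\in J}C^a_{j_a}\Big|=\theta_J\prod_{a\in J}x^a_{j_a}+o(1).
\end{align*}
If $J\not\subset A$, then $\theta_J=0$ and the intersection has size $o(N)$.
\end{proof}

\section{Giant cycles of the $\SN$-Yang-Mills measure}\label{sec:YM}

All loops are rectifiable and based at $0$. A sequence of loops {\em converges with fixed endpoints} if it converges uniformly, for suitable parametrizations, and the lengths converge to the length of the limit.

Let $\mathbb D$ be a disk which contains the loops under consideration in its interior. Choose a Poisson set of branch points in $\mathbb D$ with intensity $\frac N2dx$. Then choose uniformly a simple covering of degree $N$ ramified over this set, with its sheets labelled above $0$. We denote by $h_N(l)$ the monodromy along $l$. By \cite[Chapter 5]{Le} (see also \cite[Section 4]{Ga}), $h_N$ is the $\SN$-Yang-Mills field associated with the random walk by transpositions. Its law does not depend on $\mathbb D$.

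We recall Hurwitz's description of this covering. Choose disjoint cuts from the branch points to $\partial\mathbb D$. The covering is obtained by gluing $N$ copies of the cut disk along the cuts, according to independent uniform transpositions.

\begin{definition}
A family of loops $(l_1,\dots,l_n)$ is {\em primitive} if there is a finite set $Y$, disjoint from the loops, such that in the free group $\pi_1(\mathbb R^2\setminus Y,0)$ no $l_a$ is trivial or a proper power, and no $l_a$ is conjugate to $l_b^{\pm1}$ for $b\neq a$. A loop is primitive if it forms a primitive family by itself.
\end{definition}

For loops drawn on a finite planar graph, this is the same condition on the words which express them in the facial lassos. In particular, a primitive loop need not be part of a basis. Primitivity is preserved by uniformly small perturbations.

\begin{theorem}\label{th:YM}
Let $(l_1,\dots,l_n)$ be a primitive family, and let $l_a^N$ converge with fixed endpoints to $l_a$, for instance $l_a^N=l_a$. Let $C^a_1,C^a_2,\dots$ be the cycles of $h_N(l^N_a)$ by decreasing length. Let $X^1,\dots,X^n$ be independent with law $PD(1)$. Then, in the sense of finite-dimensional laws,
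\begin{align*}
\Big(\tfrac1N|C^a_j|\Big)_{a,j}\longrightarrow\big(\theta(l_a)X^a_j\big)_{a,j}.
\end{align*}
Jointly with this, for every non-empty $J$ and all indices $(j_a)_{a\in J}$,
\begin{align*}
\frac1N\Big|\bigcap_{a\in J}C^a_{j_a}\Big|\longrightarrow\theta_J\prod_{a\in J}X^a_{j_a}.
\end{align*}
Here $\theta_J$ is the limit, as $N\to\infty$ and then $K\to\infty$, of the fraction of sheets whose period exceeds $K$ under each $h_N(l_a)$, $a\in J$.
\end{theorem}

Since $\sum_jX_j^a=1$, the fraction of sheets whose period lies between $K$ and $N/K$ vanishes as $N\to\infty$ and then $K\to\infty$.

To prove the theorem, parametrize $l_a$ by $\bS_a$. For $z\in\mathbb D$, let $T(z)\subset\bS$ be the set of times at which the loops lie on the vertical half-line above $z$. Let $\nu$ be the image under $T$ of the Lebesgue measure on $\{z:T(z)\neq\emptyset\}$.

\begin{lemma}\label{lem:schedules}
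The measure $\nu$ is admissible, and the cycles of $(h_N(l_a))_a$ have the law of those of $(\sigma_a)_a$ in the graph $G_N$ built from $\frac N{N-1}\nu$. If the loops converge with fixed endpoints, the associated measures converge as in $(\ref{eq:conv})$. If the family is primitive, $\nu$ is separating.
\end{lemma}

\begin{proof}
Let $x:\bS\to\mathbb R$ be the abscissa of the loops, and let $k(s)=|x^{-1}(s)|$. By Banach's indicatrix formula, $\int k(s)\,ds$ is the total variation of $x$. So $\int|T(z)|\,dz<\infty$. If $t\in T(z)$, then $z$ has abscissa $x(t)$, a condition of measure zero. Thus $\nu$ is admissible.

The function $x$ has countably many local extreme values, and the loops have zero area. So, for almost every $z$, the loops really cross the half-line above $z$ at each time of $T(z)$. Take these half-lines as cuts. A lift of the loop then changes sheet exactly as a particle of $G_N$ changes vertex. The factor $\frac N{N-1}$ compensates for the self-loops of $G_N$.

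Let now $l_a^N\to l_a$, with parametrizations which converge uniformly, and define $x_N$, $k_N$, $T_N$ accordingly. The variation of the projection of a loop on a direction is lower semicontinuous in the loop. It is Lipschitz in the direction, with a constant bounded by the length. Its integral over directions is a fixed multiple of the length. Hence these variations converge for every direction, and $\int k_N\to\int k$.

For almost every $s$, each crossing of the level $s$ by $x$ is approached by crossings of $x_N$, so $\liminf k_N(s)\geq k(s)$. It follows that $k_N\to k$ in $L^1$. In particular $k_N=k$ outside a set of vanishing measure, and so $T_N(z)\to T(z)$ in measure. The functions $|T_N|$ are uniformly integrable, since $|T_N(z)|\leq k_N(\mathrm{Re}\,z)$. This gives (\ref{eq:conv}).

Suppose finally that the family is primitive. Move the points of $Y$ slightly and enlarge $\mathbb D$ if needed. We can then surround these points by small disks $U_1,\dots,U_r\subset\mathbb D$ which avoid the loops, and whose horizontal projections are disjoint and avoid $0$. In each $U_i$ choose three generic points with increasing abscissae. Their sets of times $s_{i1},s_{i2},s_{i3}$ are pairwise disjoint, and are in the support of $\nu$ unless they are empty. Let $W$ be the free product of $3r$ groups of order two generated by these symbols. We shall check the separation property in $W$. It then also holds after discarding the empty sets, which do not occur in the words $w_a$.

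The word $w_a$ is the image of $l_a$ under the homomorphism $\pi_1(\mathbb R^2\setminus Y,0)\to W$ which sends the generator around $U_i$ to the block $s_{i1}s_{i2}s_{i3}$. Reduced words are sent to reduced words, so this identifies the free group with a subgroup $F$ of $W$. The axis of a non-trivial element of $F$ in the Cayley tree of $W$ is a concatenation of blocks and reversed blocks, which meet at vertices of $F$. These junctions can be recognized from the labels along the axis, because the letters $s_{i2}$ mark the middles of the blocks.

If $gw_a^jg^{-1}=w_b^k$ with $jk\neq0$, then $g$ maps the axis of $w_a$ to that of $w_b$. It maps junctions to junctions, so $g\in F$. In a free group, elements which are not proper powers and have a common non-trivial power are equal or inverse. Thus $gw_ag^{-1}=w_b^{\pm1}$, and $a=b$ by primitivity. A non-trivial element of a free group is not conjugate to its inverse, so $g$ commutes with $w_a$. Hence $g\in\langle w_a\rangle$.
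\end{proof}

\begin{proof}[Proof of Theorem \ref{th:YM}]
By Lemma \ref{lem:schedules}, Theorem \ref{th:general} applies. By local convergence, $m_k(l_a)$ is the probability that the line of $\cT$ through $(o,0_a)$ has length $k$. So $\theta_a=\theta(l_a)$, and in the same way the two definitions of $\theta_J$ agree.
\end{proof}

\section{The phase transition}\label{sec:phase}

Theorem \ref{th:YM} makes $\theta$ the order parameter for giant cycles. Formula (\ref{eq:theta}) only shows that it is upper semicontinuous, and does not show that it is ever positive for a given shape of loop.

\begin{theorem}\label{th:phase}
Let $l$ be a primitive loop.
\begin{enumerate}
\item The function $\theta$ is continuous at $l$ for the convergence with fixed endpoints.
\item We have $\theta(\lambda l)=0$ for small $\lambda>0$. There are $C,\kappa>0$ such that $1-\theta(\lambda l)\leq Ce^{-\kappa\lambda^2}$ for all $\lambda>0$.
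\end{enumerate}
In particular, $\lambda_c=\inf\{\lambda>0:\theta(\lambda l)>0\}$ is positive and finite, and $\theta(\lambda_cl)=0$.
\end{theorem}

\begin{proof}
(1) Let $l_j\to l$. These loops are primitive for large $j$. Let $M_N(l)$ be the expected length of the longest cycle of $h_N(l)$, divided by $N$. By Theorem \ref{th:YM} there is an increasing sequence $(N_j)$ such that $M_{N_j}(l_j)-\theta(l_j)\E X_1\to0$, where $X$ has law $PD(1)$. The same theorem, applied to the moving loops $l_j$, gives $M_{N_j}(l_j)\to\theta(l)\E X_1$. Hence $\theta(l_j)\to\theta(l)$.

(2) If $\lambda l$ lies inside a disk of area at most $1$, then $|\nu|\leq1$ and $\cT$ is finite. So $\theta(\lambda l)=0$.

For the second bound, take disks $U_1,\dots,U_r$ as in the proof of Lemma \ref{lem:schedules}. Join each of them to $\partial\mathbb D$ by a generic vertical segment. The loop $l$ crosses these segments a finite number $k$ of times. The crossings spell a word $w$ of length $k$, which is non-trivial in the free group on $r$ letters. Dilate this picture by $\lambda$. Bunch the cuts of the branch points in $\lambda U_i$ along the corresponding segment, and let all other cuts avoid the disks and the segments. Then $h_N(\lambda l)$ is a product
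\begin{align*}
g_0\,a_{i_1}^{\pm1}\,g_1\cdots a_{i_k}^{\pm1}\,g_k ,
\end{align*}
which reads $w$, in chronological order, once the $g_j$ are erased. The $a_i$ are independent of each other and of the family $(g_j)$, and they are invariant in law by conjugation. Each $a_i$ is the monodromy of a simple loop of area $t_i=\lambda^2|U_i|$. For such a loop, $1-\theta$ is the extinction probability of a Poisson branching process of mean $t_i$ (see \cite[Section 2]{Ga}). This probability is at most $e^{1-t_i}$.

Consider the bounded degree graph on the sheets with edges $v\to g_j(v)$ and $v\to a_i(v)$. Give one colour to all the $g_j$-edges and a separate colour to the edges of each $a_i$. We claim that the expected number of simple circuits of bounded length which use at least two colours is $O(1)$. Condition on the $g_j$. Such a circuit is made of $s\geq2$ maximal monochromatic segments, of which $s'$ have the colour of some $a_i$. There are $O(N^{s'})$ choices of the junctions which are compatible with the $g$-segments. Segments of the same colour have distinct endpoints. By conjugation invariance and independence, the $s'$ remaining segments are therefore present with probability $O(N^{-s'})$. This proves the claim.

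Fix $K$, and call a cycle of $a_i$ {\em short} if its length is at most $kK$. A cycle of $h_N(\lambda l)$ of length $L\leq K$ gives a closed walk in our graph, whose $a$-steps spell $w^L$. By the claim, all but $O(1)$ of these walks, in expectation, contain no simple circuit with two colours. In such a walk, every $a_i$-edge which is not on a short cycle is a bridge of the subgraph traced by the walk. A closed walk crosses bridges back and forth in a well-nested way. So $w^L$ becomes trivial when one deletes the letters read on short cycles. If there are $m$ such letters, $w^L$ is a product of $m$ conjugates of generators or of their inverses.

By Brooks's construction \cite{Br}, every non-trivial element $w$ of a free group satisfies $\psi(w)>0$ for some homogeneous quasimorphism $\psi$. Such a function is invariant by conjugation and additive up to a bounded error. Hence $L\leq C'm$, where $C'$ depends only on $w$.

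Now sum over the cycles of length at most $K$. Each of the $k$ letters of $w$ is read exactly once from each sheet. Letting $N\to\infty$, we obtain
\begin{align*}
\sum_{L\leq K}m_L(\lambda l)\leq C'k\max_ie^{1-\lambda^2|U_i|}.
\end{align*}
The bound does not depend on $K$, which proves (2). The last assertion follows from (1) and (2), since all dilates of $l$ are primitive.
\end{proof}

\section{Computation of the mass of the giant cycles}\label{sec:example}

We end with an example in which the mass $\theta$ can be read from the master field of a smaller loop. Let $l'$ and $b$ be piecewise affine loops, with $b$ simple and of area $u$. Suppose that each of them lies, apart from the base point, in the unbounded component of the complement of the other. The loop $l=l'b$ has winding number $\pm1$ around the interior points of $b$, so it is primitive. The monodromy $h_N(b)$ is a random walk by transpositions at time $u$, independent of $h_N(l')$.

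A uniform sheet lies on a cycle of $h_N(l')$ of length $k$ with limiting probability $m_k(l')$. This cycle is touched by a Poisson number of the transpositions of $h_N(b)$, of mean $uk$. Each of them merges it with the cycle of a new uniform sheet. The period of the sheet under $h_N(l)$ remains bounded exactly when this branching process dies out without meeting a cycle of unbounded length. Hence $1-\theta(l)$ is the smallest solution in $[0,1]$ of
\begin{align*}
x=\sum_{k\geq1}m_k(l')\,e^{-uk(1-x)} .
\end{align*}
If $\theta(l')=0$, then $h_N(l)$ has giant cycles if and only if $u\sum_kk\,m_k(l')>1$, and their lengths are then given by Theorem \ref{th:YM}. When $l'$ is constant, we find again Schramm's equation $1-\theta=e^{-u\theta}$ and the threshold $u=1$.

\end{document}
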